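\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\repname}{}
\newtheorem*{repinner}{\repname}
\newenvironment{restated}[1]{\renewcommand{\repname}{#1}\begin{repinner}}{\end{repinner}}

\newcommand{\bits}{\{-1,1\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Inf}{\mathbf{Inf}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\AND}{\mathsf{AND}}

\title{A composition theorem for the Fourier Entropy-Influence conjecture\\ from the uniform distribution alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

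\begin{document}
\maketitle

\begin{abstract}
The Fourier Entropy-Influence (FEI) conjecture asserts that $\bH[f]\le C\cdot\Inf[f]$ for all Boolean functions $f$. O'Donnell and Tan showed that a stronger inequality, FEI$^+$, is preserved by disjoint composition. Their theorem needs FEI$^+$ for the outer function under a biased product distribution, a hypothesis that has had to be verified separately for each kind of gate.

We show that the ordinary inequality already supplies this hypothesis. If $F$ and its subfunctions satisfy FEI with factor $C$ under the uniform distribution, then $F$ satisfies FEI$^+$ with factor $C+O(1)$ under every product distribution; the converse also holds. Hence O'Donnell and Tan's FEI$^+$ conjecture is equivalent to the FEI conjecture, and read-once formulas over any basis have, up to an additive absolute constant, the same FEI constant as the subfunctions of their gates. As applications, the factor $2^{O(k)}$ for gates of arity $k$ drops to $\ln k+O(1)$, and FEI holds for read-once formulas over arbitrary symmetric gates of unbounded arity. We also prove FEI$^+$ for all functions and all biases up to a logarithmic factor in the degree.
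\end{abstract}

\section{Introduction}

The squared Fourier coefficients of a function $f:\bits^n\to\bits$ sum to $1$, so they define a random subset of $[n]$, the \emph{spectral sample}. Its Shannon entropy is the spectral entropy $\bH[f]$, and its expected size is the total influence $\Inf[f]$. In 1996 Friedgut and Kalai \cite{FK96} proposed that the second quantity controls the first.\footnote{We use natural logarithms throughout. To convert a factor to bits, divide it by $\ln 2$.}

\medskip
\noindent{\bf Fourier Entropy-Influence (FEI) Conjecture.} {\it For some absolute constant $C$, all $f:\bits^n\to\bits$ satisfy
\[ \sum_{S\subseteq[n]}\wh f(S)^2\ln\frac1{\wh f(S)^2}\ \le\ C\sum_{S\subseteq[n]}|S|\,\wh f(S)^2 . \]}

A function obeying this inequality is said to \emph{satisfy FEI with factor $C$}; this phrase always refers to the uniform distribution. The conjecture is open. Its consequences include the Kahn-Kalai-Linial theorem and the constant-error form of Mansour's conjecture on DNF formulas; see \cite{OWZ11,OT13} for this background.

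\subsection{Our results}

O'Donnell and Tan \cite{OT13} studied how the inequality behaves under a disjoint composition $F(g_1(x^1),\ldots,g_k(x^k))$. The inputs that $F$ receives are biased, and this led them to a version of the conjecture for product distributions. Let $\mu\in(-1,1)^n$, let the bits $x_i$ be independent with means $\mu_i$ and variances $\sigma_i^2=1-\mu_i^2$, and let $\wt f(S)$ be the $\mu$-biased Fourier coefficients of $f$. Put
\[ \bH^\mu[f^{\ge1}]=\sum_{S\ne\emptyset}\wt f(S)^2\ln\frac{\prod_{i\in S}\sigma_i^2}{\wt f(S)^2},
\qquad
\Delta^\mu[f]=\Inf^\mu[f]-\Var_\mu[f]=\sum_{S\neq\emptyset}(|S|-1)\wt f(S)^2 . \]
We say that $f$ \emph{satisfies $\mu$-biased FEI$^+$ with factor $C$} if $\bH^\mu[f^{\ge1}]\le C\cdot\Delta^\mu[f]$.

\begin{conjecture}[O'Donnell-Tan]\label{conj:plus}
For some absolute constant $C$, every Boolean function satisfies $\mu$-biased FEI$^+$ with factor $C$ for every $\mu$.
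\end{conjecture}

The main theorem of \cite{OT13} says that if the $g_i$ satisfy $\mu$-biased FEI$^+$ with factor $C$, and $F$ satisfies $\eta$-biased FEI$^+$ with factor $C$ for $\eta_i=\E_\mu[g_i]$, then the composition satisfies $\mu$-biased FEI$^+$ with factor $C$. This hypothesis looks much stronger than FEI. The factor may not deteriorate as the biases approach $\pm1$, and the right-hand side may be far smaller than the total influence. So it is natural to ask:

\begin{question}\label{q}
Is there a composition theorem that assumes only the ordinary FEI inequality under the uniform distribution?
\end{question}

A \emph{subfunction} of $F$ is obtained by fixing some of its variables, possibly none, to constants. We say that $F$ \emph{satisfies FEI hereditarily with factor $C\ge 0$} if all its subfunctions satisfy FEI with factor $C$. Our main result identifies this property with FEI$^+$.

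\begin{theorem}\label{thm:main}
If $f$ satisfies FEI hereditarily with factor $C$, then $f$ satisfies $\mu$-biased FEI$^+$ with factor $C+68$ for every $\mu$. Conversely, if $f$ satisfies $\mu$-biased FEI$^+$ with factor $C$ for every $\mu$, then $f$ satisfies FEI hereditarily with factor $\max\{C,1\}$.
\end{theorem}

\begin{corollary}\label{cor:equiv}
Conjecture~\ref{conj:plus} is equivalent to the FEI conjecture. If they hold, their optimal constants differ by at most $68$.
\end{corollary}

Theorem~\ref{thm:main} and the composition formulas of \cite{OT13} answer Question~\ref{q}. We allow the leaves of a read-once formula to be literals or constants.

\begin{theorem}\label{thm:compose}
Let $\calB$ be any set of Boolean functions, each satisfying FEI hereditarily with factor~$C$.
\begin{enumerate}
\item Every read-once formula over $\calB$ satisfies $\mu$-biased FEI$^+$ with factor $C+68$ for every $\mu$. In particular it satisfies FEI with factor $C+68$.
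\item If $F\in\calB$ and $g_1,\ldots,g_k$ are any functions on disjoint variables satisfying FEI with factor $C'$, then $F(g_1,\ldots,g_k)$ satisfies FEI with factor $C+C'+68$.
\end{enumerate}
\end{theorem}

The loss in part 1 is paid once, whatever the depth and the arities. Subfunctions of gates are themselves read-once formulas, so part 1 determines the FEI constant of read-once formulas over every basis to within an additive $68$. We have not optimized this number, but it cannot be replaced by $0$. Moreover, removing the word ``hereditarily'' would prove the FEI conjecture. Both facts are shown in Section~\ref{sec:sharp}.

Every uniform-distribution result for a class closed under taking subfunctions now yields a result about biased distributions and about read-once formulas. Here are four examples.

\begin{theorem}\label{thm:gates}
Read-once formulas over the following gates satisfy $\mu$-biased FEI$^+$ for every $\mu$, with the stated factor. If several kinds of gates are used, the largest of their factors applies.
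\begin{center}
\begin{tabular}{l|l}
gates & factor\\ \hline
all functions of arity at most $k$ & $\ln k+71$\\
all symmetric functions, of any arity & $77$\\
all Boolean combinations of $m$ linear threshold functions, of any arity & $3.4\ln m+76$\\
all read-$r$ decision trees, of any arity & $7r+68$
\end{tabular}
\end{center}
\end{theorem}

The first line replaces the factor $2^{O(k)}$ of \cite{OT13}. By Theorem~\ref{thm:main}, improving it by more than an additive constant is the same problem as improving the bound $\bH[f]\le(\ln k+O(1))\cdot\Inf[f]$ for arbitrary $k$-variable functions under the uniform distribution.

\medskip
\noindent{\bf An unconditional bound.} We do not prove the FEI conjecture, so Conjecture~\ref{conj:plus} also remains open. Our method does prove it with $|S|\ln|S|$ in place of $|S|-1$.

\begin{theorem}\label{thm:log}
For every $f:\bits^n\to\bits$ and every $\mu$,
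\[ \bH^\mu[f^{\ge1}]\le136\sum_{S\neq\emptyset}|S|\ln|S|\cdot\wt f(S)^2 . \]
\end{theorem}

\noindent{\bf Previous work.} Wan, Wright and Wu \cite{WWW14} reproved the O'Donnell-Tan theorem by a coding argument, under the same hypotheses. Chakraborty, Kulkarni, Lokam and Saurabh \cite{CKLS16} proved FEI for read-once formulas with AND, OR, XOR and NOT gates. The closest recent result is due to Shmalo \cite{Shm26}. He proves FEI for linear threshold functions, and FEI$^+$ under all product distributions for read-once formulas over symmetric threshold gates and parity gates, with a factor below $744$ in bits. The second line of Theorem~\ref{thm:gates} covers all symmetric gates, with a factor below $112$ in bits. The uniform-distribution bounds used in Theorem~\ref{thm:gates} come from \cite{OWZ11,Shm26,WWW14}. For the uniform distribution, Theorem~\ref{thm:log} is essentially the theorem of Kelman, Kindler, Lifshitz, Minzer and Safra \cite{KKLMS20}; the point here is that it holds in the FEI$^+$ normalization with no dependence on the biases.

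Keller, Mossel and Schlank \cite{KMS12} showed that the FEI conjecture implies a $p$-biased version in which the constant is multiplied by a factor of order $\ln(1/p)$. Such a loss is too large to give FEI$^+$. Theorem~\ref{thm:main} makes the dependence on the biases additive and identifies it exactly. Under its hypothesis, by \eqref{eq:empty} below,
\[ 0\ \le\ \sum_S\wt f(S)^2\ln\frac1{\wt f(S)^2}-\sum_i\Inf_i^\mu[f]\ln\frac1{\sigma_i^2}\ \le\ (C+68)\cdot\Inf^\mu[f]. \]

Our proof draws on several earlier ideas. Passing from a general product space to uniform bits by symmetrization goes back to Bourgain \cite{Bou80,Bou99} and is used in the work on global hypercontractivity \cite{KLLM24}. Lemma~\ref{lem:square} is an entropy analogue of Bourgain's square function inequality \cite{Bou80}. Splitting a Fourier set into random parts is central to \cite{BK97,KKLMS20}, and tracking the entropy of restrictions one coordinate at a time is the method of Han \cite{Han25}.

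\section{Preliminaries}

\noindent{\bf Notation.} Let $\psi(t)=t\ln(1/t)$, with $\psi(0)=0$. This function is concave and satisfies $\psi(t)\le1-t$. We write $H(\cdot)$ for the Shannon entropy of a random variable, and $\bH^\mu[f]$ for the sum defining $\bH^\mu[f^{\ge1}]$ with the term $S=\emptyset$ included. We omit $\mu$ when it is uniform. Appendix~\ref{ap:fourier} collects the standard facts that we use.

Let $D_if=\frac12(f|_{x_i=1}-f|_{x_i=-1})$ and $D_S=\prod_{i\in S}D_i$. Since $\wt f(S)=\E_\mu[D_Sf]\prod_{i\in S}\sigma_i$, we have
\begin{equation}\label{eq:kernel}
\bH^\mu[f]=\sum_S\psi\big(\E_\mu[D_Sf]^2\big)\prod_{i\in S}\sigma_i^2 .
\end{equation}
For Boolean $f$ every term is nonnegative, as $|D_Sf|\le1$. The term $S=\emptyset$ is at most $1-\E_\mu[f]^2$, so
\begin{equation}\label{eq:empty}
0\le\bH^\mu[f^{\ge1}]\le\bH^\mu[f]\le\bH^\mu[f^{\ge1}]+\Var_\mu[f].
\end{equation}
In particular, as observed in \cite{OT13}, uniform FEI$^+$ with factor $C$ implies FEI with factor $\max\{C,1\}$.

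For $J\subseteq[n]$ and an assignment $z$ to the coordinates outside $J$, let $f_z$ be the resulting function on $\bits^J$. When $z$ is drawn from $\mu$,
\begin{equation}\label{eq:restrict}
\E_z\big[\wt{f_z}(T)^2\big]=\sum_{U:\,U\cap J=T}\wt f(U)^2\qquad(T\subseteq J).
\end{equation}

\section{Reduction to the uniform distribution}\label{sec:reduce}

In this section we bound the biased entropy of $f$ by the entropy of a random subfunction under the uniform distribution. It is convenient to work on an arbitrary finite product probability space $\Omega=\Omega_1\times\cdots\times\Omega_n$. For $g:\Omega\to\R$, let $g=\sum_Ug_U$ be its Efron-Stein decomposition, and put
\[ \Inf[g]=\sum_U|U|\,\E[g_U^2],\qquad Q[g](x)=\sum_Ug_U(x)^2 . \]
On the uniform cube $Q[g]$ is the constant $\E[g^2]$, and the logarithmic Sobolev inequality compares $\E\psi(g^2)$ with $\psi(\E[g^2])$. The constant in that inequality blows up for very biased bits. The following substitute has no dependence on the space.

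\begin{lemma}\label{lem:square}
For every $g:\Omega\to\R$,
\[ -6\,\Inf[g]\ \le\ \E\psi(g^2)-\E\psi(Q[g])\ \le\ 2\,\Inf[g]. \]
\end{lemma}

\begin{proof}
Let $a\in\R^d$ be fixed, and let $b\in\R^d$ be a finitely supported random vector with mean zero. Put $u=\|a+b\|^2$ and $q=\|a\|^2+\|b\|^2$, so that $u-q=2\langle a,b\rangle$. We first show that
\begin{equation}\label{eq:onestep}
-6\,\E\|b\|^2\le\E[\psi(u)-\psi(q)]\le2\,\E\|b\|^2 .
\end{equation}
If $a=0$ then $u=q$. Otherwise $q>0$, and
\[ \psi(q)-\psi(u)=R+(u-q)(1+\ln q),\qquad\text{where } R=u\ln(u/q)-(u-q). \]
From $1-1/t\le\ln t\le t-1$ we get $0\le R\le(u-q)^2/q\le4\|b\|^2$. Since $\E[u-q]=0$, we may subtract the constant $1+\ln\|a\|^2$ from $1+\ln q$ without changing the expectation. Thus
\[ \big|\E[(u-q)(1+\ln q)]\big|=\Big|\E\Big[2\langle a,b\rangle\ln\Big(1+\frac{\|b\|^2}{\|a\|^2}\Big)\Big]\Big|\le2\,\E\|b\|^2, \]
where we used $\ln(1+s^2)\le s$ for $s\ge0$. This proves \eqref{eq:onestep}.

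For $0\le j\le n$, let $g^{(j)}(x)$ be the vector indexed by $T\subseteq[j]$ whose $T$-th entry is $\sum_{U\cap[j]=T}g_U(x)$. Then $\|g^{(0)}\|^2=g^2$ and $\|g^{(n)}\|^2=Q[g]$. Fix all coordinates except $x_j$, and put $a=\E_{x_j}[g^{(j-1)}]$ and $b=g^{(j-1)}-a$. The entries of $a$ are the entries of $g^{(j)}$ with $j\notin T$, and the entries of $b$ are those with $j\in T$. Hence $u=\|g^{(j-1)}\|^2$ and $q=\|g^{(j)}\|^2$. The average of $\|b\|^2$ over all coordinates is $\sum_{U\ni j}\E[g_U^2]$. Averaging \eqref{eq:onestep} and summing over $j$ proves the lemma.
\end{proof}

Let $f:\Omega\to\bits$, and draw $x,x'\in\Omega$ independently. For $y\in\bits^n$, let $x^y$ have $i$-th coordinate $x_i$ if $y_i=1$ and $x_i'$ if $y_i=-1$. The \emph{two-sample restriction} of $f$ is the random function
\[ G(y)=f(x^y), \]
regarded as a function on the \emph{uniform} cube. When $\Omega$ is a biased cube, the coordinates with $x_i=x_i'$ are fixed and the others equal $x_iy_i$. So in that case $G$ is a subfunction of $f$, up to negated and dummy variables, which affect neither entropy nor influence nor variance.

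\begin{proposition}\label{prop:two}
Let $G$ be the two-sample restriction of $f:\Omega\to\bits$. Then
\begin{align}
\E\big[\wh G(S)^2\big]&=\sum_{U\supseteq S}2^{-|U|}\,\E[f_U^2],\label{eq:half}\\
\sum_U\E\psi(f_U^2)&\le2\,\E\,\bH[G]+(14-\ln2)\cdot\Inf[f].\label{eq:general}
\end{align}
If $\Omega$ is the $\mu$-biased cube, then
\begin{equation}\label{eq:biased}
\bH^\mu[f]\le2\,\E\,\bH[G]+15\cdot\Inf^\mu[f].
\end{equation}
\end{proposition}

\begin{proof}
Regard $c_S=\wh G(S)$ as a function of $(x,x')$, on a product space with $2n$ coordinates. Since $f_U(x^y)$ depends on $y$ only through its coordinates in $U$,
\[ c_S=\sum_{U\supseteq S}\ \sum_{y\in\bits^U}2^{-|U|}\Big(\prod_{i\in S}y_i\Big)f_U(x^y). \]
The summand indexed by $(U,y)$ depends on one of $x_i,x_i'$ for each $i\in U$, and has mean zero in each of these $|U|$ coordinates. Different pairs $(U,y)$ use different sets of coordinates. So this is the Efron-Stein decomposition of $c_S$. Writing $q(U,y)=4^{-|U|}f_U(x^y)^2$, we obtain \eqref{eq:half}, and also
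\begin{equation}\label{eq:QS}
Q_S:=Q[c_S]=\sum_{U\supseteq S}\ \sum_{y\in\bits^U}q(U,y),\qquad\sum_S\Inf[c_S]=\Inf[f].
\end{equation}
Let $Z=\sum_SQ_S$. Then $Z=\E_y\,Q[f](x^y)$ for uniform $y\in\bits^n$, and $Z>0$ because $f$ never vanishes.

Fix $(x,x')$. Choose a random triple $(U,y,S)$, with $y\in\bits^U$ and $S\subseteq U$, giving each triple probability $q(U,y)/Z$. The set $S$ has probabilities $Q_S/Z$. Since $q(U,y)$ does not involve $S$, the set $U\setminus S$ has the same distribution as $S$. These two sets determine $U$, so
\[ H(U,y,S)\le2H(S)+\ln2\cdot\E|U| . \]
Multiplying by $Z$ and rearranging gives
\[ \sum_{U,y,S}\psi(q(U,y))\le2\sum_S\psi(Q_S)-\psi(Z)+\ln2\sum_{U,y,S}|U|\,q(U,y). \]
Now average over $(x,x')$. Each $U$ occurs in $4^{|U|}$ triples. Hence the left side becomes $\sum_U\E\psi(f_U^2)+\ln4\cdot\Inf[f]$, and the last sum becomes $\Inf[f]$. Therefore
\begin{equation}\label{eq:sub}
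\sum_U\E\psi(f_U^2)\le2\sum_S\E\psi(Q_S)-\E\psi(Z)-\ln2\cdot\Inf[f].
\end{equation}
The lower bound in Lemma~\ref{lem:square}, applied to each $c_S$, together with \eqref{eq:QS} gives
\[ \sum_S\E\psi(Q_S)\le\sum_S\E\psi(c_S^2)+6\,\Inf[f]=\E\,\bH[G]+6\,\Inf[f]. \]
Concavity of $\psi$ and the upper bound in the lemma, applied to $f$, give
\[ \E\psi(Z)\ge\E\psi(Q[f])\ge\E\psi(f^2)-2\,\Inf[f]=-2\,\Inf[f]. \]
Substituting these two estimates in \eqref{eq:sub} proves \eqref{eq:general}.

On the biased cube, $f_U=\wt f(U)\prod_{i\in U}\phi_i$ with $\phi_i=(x_i-\mu_i)/\sigma_i$. Since $\E[\phi_i^2]=1$,
\[ \bH^\mu[f]-\sum_U\E\psi(f_U^2)=\sum_i\Inf_i^\mu[f]\cdot\big(\ln\sigma_i^2+\E[\phi_i^2\ln\phi_i^2]\big). \]
With $p=\Pr[x_i=1]$, the last factor equals
\[ \ln\big(4p(1-p)\big)+(1-2p)\ln\frac{1-p}p=\ln4+2p\ln p+2(1-p)\ln(1-p)\le\ln4 . \]
So \eqref{eq:biased} follows from \eqref{eq:general} and $14+\ln2<15$.
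\end{proof}

By \eqref{eq:half} we have $\E\,\Inf[G]=\frac12\Inf[f]$, which cancels the factor $2$ in front of the entropy. For instance, if the FEI conjecture holds with constant $C$, then $\sum_U\E\psi(f_U^2)\le(C+14)\cdot\Inf[f]$ for every Boolean-valued function on every finite product space.

\section{Hereditary FEI implies FEI$^+$}\label{sec:main}

It remains to replace $\Inf$ by $\Delta=\Inf-\Var$, both in the term multiplied by $C$ and in the error term. Our first lemma handles the former, under the uniform distribution.

\begin{lemma}\label{lem:variance}
If $G$ satisfies FEI hereditarily with factor $C$, then $\bH[G]\le C\cdot\Delta[G]+5\cdot\Inf[G]$.
\end{lemma}

\begin{proof}
Discard the irrelevant variables. Let $\beta_i=\Inf_i[G]$, $\ell_i=\ln(1/\beta_i)$ and $L=\{i:\ell_i<C\}$. If $S$ is the spectral sample of $G$, then $\bH[G]\le H(S\cap L)+H(S\setminus L)$. Since $\Pr[i\in S]=\beta_i$,
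\[ H(S\cap L)\le\sum_{i\in L}\big(\psi(\beta_i)+\psi(1-\beta_i)\big)\le\sum_{i\in L}\beta_i(\ell_i+1). \]
Let $z$ be a uniform assignment to $L$. For $T$ disjoint from $L$, apply the logarithmic Sobolev inequality \eqref{eq:lsi} to the function $z\mapsto\wh{G_z}(T)$. The total influences of these functions add up to $\sum_{i\in L}\beta_i$. By \eqref{eq:restrict} and the hypothesis,
\[ H(S\setminus L)=\sum_T\psi\big(\E_z[\wh{G_z}(T)^2]\big)\le\E_z\bH[G_z]+2\sum_{i\in L}\beta_i\le C\sum_{i\notin L}\beta_i+2\sum_{i\in L}\beta_i . \]
Consequently
\begin{equation}\label{eq:min}
\bH[G]\le\sum_i\beta_i\big(\min\{C,\ell_i\}+3\big).
\end{equation}

Define $r_i\in[0,1]$ by $\beta_ir_i=\sum_{S\ni i}\wh G(S)^2/|S|$, so that $\Var[G]=\sum_i\beta_ir_i$. As in the proof of Talagrand's inequality \cite{Tal94}, we apply hypercontractivity \eqref{eq:hyper} to the $\{0,\pm1\}$-valued function $D_iG$:
\[ \beta_ir_i=\int_0^1\sum_{S\ni i}\rho^{|S|-1}\wh G(S)^2\,d\rho\le\int_0^1\beta_i^{2/(1+\rho)}\,d\rho\le\beta_i\int_0^1e^{-\ell_i(1-\rho)/2}\,d\rho . \]
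Thus $\ell_ir_i\le2$, and so $\min\{C,\ell_i\}\le C(1-r_i)+\ell_ir_i\le C(1-r_i)+2$. Substituting this in \eqref{eq:min} proves the lemma.
\end{proof}

The influence of a coordinate $i$ can be large compared with $\Delta^\mu[f]$ only if $D_if$ is close to the constant $1$ or $-1$. The next lemma shows that such coordinates can be fixed at little cost. Its proof is a two-point calculation, given in Appendix~\ref{ap:omitted}.

\begin{lemma}\label{lem:fix}
Let $f:\bits^n\to\bits$, let $m_i=|\E_\mu[D_if]|$, and let $J\subseteq[n]$. If $z$ is a $\mu$-random assignment to the coordinates outside $J$, then
\[ \bH^\mu[f^{\ge1}]\le\E_z\,\bH^\mu[f_z^{\ge1}]+14\sum_{i\notin J}\sigma_i^2(1-m_i). \]
\end{lemma}

Combining this with Proposition~\ref{prop:two} gives the inequality behind both Theorem~\ref{thm:main} and Theorem~\ref{thm:log}. Let $B_m$ denote a binomial random variable with parameters $m$ and $\frac12$.

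\begin{proposition}\label{prop:key}
Let $f:\bits^n\to\bits$ and $\mu\in(-1,1)^n$. There is a set $J\subseteq[n]$ with the following property. Draw $z$ from $\mu$ on the coordinates outside $J$, and let $G$ be the two-sample restriction of $f_z$. Then
\begin{equation}\label{eq:key}
\bH^\mu[f^{\ge1}]\le2\,\E\big[\bH[G]-5\,\Inf[G]\big]+68\cdot\Delta^\mu[f].
\end{equation}
Moreover, for every nondecreasing $\gamma:\{0,1,2,\ldots\}\to\R$,
\begin{equation}\label{eq:dominate}
\E\sum_S\gamma(|S|)\,\wh G(S)^2\le\sum_U\wt f(U)^2\,\E[\gamma(B_{|U|})].
\end{equation}
\end{proposition}

\begin{proof}
Take $J=\{i:m_i<7/17\}$. By \eqref{eq:restrict} and \eqref{eq:half}, the averaged spectral sample of $G$ is a uniformly random subset of $U\cap J$, where $U$ has probabilities $\wt f(U)^2$. This gives \eqref{eq:dominate}, and also
\[ 2\,\E\,\Inf[G]=\E_z\Inf^\mu[f_z]=\sum_{i\in J}\Inf_i^\mu[f]. \]
Lemma~\ref{lem:fix}, followed by \eqref{eq:empty} and \eqref{eq:biased} for each $f_z$, now yields
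\begin{equation}\label{eq:twoerrors}
\bH^\mu[f^{\ge1}]\le2\,\E\big[\bH[G]-5\,\Inf[G]\big]+20\sum_{i\in J}\Inf_i^\mu[f]+14\sum_{i\notin J}\sigma_i^2(1-m_i).
\end{equation}
Let $V_i=\sigma_i^2\Var_\mu[D_if]$. As noted in \cite{OT13},
\[ \sum_iV_i=\sum_{|U|\ge2}|U|\,\wt f(U)^2\le2\,\Delta^\mu[f]. \]
Put $\beta_i=\E_\mu[(D_if)^2]$, so that $\Inf_i^\mu[f]=\sigma_i^2\beta_i$. Since $D_if$ takes values in $\{0,\pm1\}$, we have $\beta_i\ge m_i$, and hence $V_i=\sigma_i^2(\beta_i-m_i^2)\ge\sigma_i^2\beta_i(1-m_i)$. For $i\in J$ we have $1-m_i>10/17$, so $20\,\Inf_i^\mu[f]\le34V_i$. For $i\notin J$ we have $\beta_i\ge7/17$, so $14\,\sigma_i^2(1-m_i)\le34V_i$. The last two terms of \eqref{eq:twoerrors} therefore total at most $34\sum_iV_i\le68\,\Delta^\mu[f]$.
\end{proof}

\begin{restated}{Theorem~\ref{thm:main}}
Hereditary FEI with factor $C$ implies $\mu$-biased FEI$^+$ with factor $C+68$ for all $\mu$. Conversely, $\mu$-biased FEI$^+$ with factor $C$ for all $\mu$ implies hereditary FEI with factor $\max\{C,1\}$.
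\end{restated}

\begin{proof}
Suppose $f$ satisfies FEI hereditarily with factor $C$. Then so does every outcome of the function $G$ in Proposition~\ref{prop:key}. By \eqref{eq:key} and Lemma~\ref{lem:variance},
\[ \bH^\mu[f^{\ge1}]\le2C\cdot\E\,\Delta[G]+68\cdot\Delta^\mu[f]. \]
Apply \eqref{eq:dominate} with $\gamma(m)=\max\{m-1,0\}$. For $m\ge1$ we have $\E[\gamma(B_m)]=\frac m2-1+2^{-m}\le\frac{m-1}2$. Hence $2\,\E\,\Delta[G]\le\Delta^\mu[f]$, which proves the first statement.

For the converse, \eqref{eq:kernel} shows that $\bH^\mu[f^{\ge1}]$ extends continuously to $\mu\in[-1,1]^n$, and $\Delta^\mu[f]$ is a polynomial in $\mu$. At a point $\mu\in\{-1,0,1\}^n$, they equal $\bH[g^{\ge1}]$ and $\Delta[g]$, where $g$ is the subfunction that sets $x_i=\mu_i$ whenever $\mu_i\ne0$. So every subfunction satisfies uniform FEI$^+$ with factor $C$, and \eqref{eq:empty} finishes the proof.
\end{proof}

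Corollary~\ref{cor:equiv} follows by applying the theorem to all Boolean functions.

\subsection{Composition and read-once formulas}

We use the composition formulas of O'Donnell and Tan \cite[Section 3]{OT13}. Let $f=F(g_1,\ldots,g_k)$, where the $g_i$ are nonconstant Boolean functions on disjoint sets of variables. Put $\eta_i=\E_\mu[g_i]$ and $w_i=\Inf_i^\eta[F]/\Var_\mu[g_i]$. They prove that $\Var_\mu[f]=\Var_\eta[F]$ and
\begin{equation}\label{eq:OT}
\bH^\mu[f^{\ge1}]=\bH^\eta[F^{\ge1}]+\sum_iw_i\,\bH^\mu[g_i^{\ge1}],\qquad\Inf^\mu[f]=\sum_iw_i\,\Inf^\mu[g_i].
\end{equation}
It follows that
\begin{equation}\label{eq:OTdelta}
\Delta^\mu[f]=\Delta^\eta[F]+\sum_iw_i\,\Delta^\mu[g_i].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:compose}]
A constant input to a gate can be absorbed by passing to a subfunction, which still satisfies the hypothesis. So in both parts we may assume that the $g_i$ are nonconstant. By Theorem~\ref{thm:main}, each gate $F$ satisfies $\bH^\eta[F^{\ge1}]\le(C+68)\Delta^\eta[F]$ for every $\eta$.

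For part 1, literals and constants have $\bH^\mu[f^{\ge1}]=0$. By \eqref{eq:OT} and \eqref{eq:OTdelta}, the factor $C+68$ passes from $g_1,\ldots,g_k$ to $F(g_1,\ldots,g_k)$. Induction on the formula gives FEI$^+$, and \eqref{eq:empty} gives FEI.

For part 2, take $\mu$ uniform. By \eqref{eq:OTdelta} we have $\Delta^\eta[F]\le\Delta[f]$. So \eqref{eq:empty} and \eqref{eq:OT} give
\[ \bH[f]\le\Var[f]+(C+68)\Delta[f]+C'\sum_iw_i\,\Inf[g_i]\le(C+68+C')\cdot\Inf[f].\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gates}]
Each of the four classes is closed under taking subfunctions. By Theorem~\ref{thm:compose}, it is enough to quote a uniform FEI factor for each.
\begin{itemize}
\item The spectral sample $S$ of any Boolean $f$ satisfies $H(|S|)\le3\ln2\cdot\Inf[f]$ \cite[Theorem 5]{OWZ11}. On $k$ variables there are at most $k^s$ sets of size $s$, so $\bH[f]\le(\ln k+3)\cdot\Inf[f]$.
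\item Symmetric functions satisfy FEI with factor $12.04\ln2<9$ \cite{OWZ11}.
\item Boolean combinations of $m$ linear threshold functions satisfy FEI with factor $11.238\ln2+3.4\ln m<8+3.4\ln m$ \cite{Shm26}.
\item Read-$r$ decision trees satisfy FEI with factor $9r\ln2<7r$ \cite{WWW14}.\qedhere
\end{itemize}
\end{proof}

\subsection{Sharpness of the composition theorem}\label{sec:sharp}

Let $p=2^{-\ell}$. The function $\AND_\ell$ has total influence $2\ell p$ and variance $4p(1-p)$, and all its nonconstant Fourier coefficients have magnitude $2p$. By \eqref{eq:empty},
\[ 4p(1-p)\cdot2(\ell-1)\ln2\ \le\ \bH[\AND_\ell]\ \le\ 4p\,\big(2(\ell-1)\ln2+1\big). \]
So the ratio $\bH[\AND_\ell]/\Inf[\AND_\ell]$ is at most $4\ln2<3$, and it tends to $4\ln2$. On the other hand, $\AND_\ell$ is a read-once formula over $\AND_2$, which satisfies FEI hereditarily with factor $2\ln2$. Thus the number $68$ in Theorem~\ref{thm:main} and in part 1 of Theorem~\ref{thm:compose} cannot be lowered below $2\ln2$.

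Next we show that a composition theorem with no hypothesis on subfunctions would settle the whole conjecture.

\begin{proposition}
Suppose that $F(g_1,\ldots,g_k)$ satisfies FEI with factor $K$ whenever $F$ and the $g_i$, on disjoint variables, all satisfy FEI with factor $3$. Then every Boolean function satisfies FEI with factor $K$.
\end{proposition}

\begin{proof}
Given $f$ on $n$ variables, let $F(x,y)=f(x)\,y_1\cdots y_n$. Then $\bH[F]=\bH[f]\le n\le\Inf[F]$. Substitute disjoint copies of $\AND_\ell$ for the $y_j$, and dictators for the $x_j$. Entropy and total influence are additive over products on disjoint variables. So the composition has entropy at least $\bH[f]$ and total influence $\Inf[f]+2n\ell2^{-\ell}$. Now let $\ell\to\infty$.
\end{proof}

\section{FEI$^+$ up to a logarithmic factor}\label{sec:log}

Proposition~\ref{prop:key} can also be iterated, with no hypothesis on $f$. Each application halves the size of a Fourier set, and this accounts for the logarithm. Let $\gamma(m)=m\ln m$, with $\gamma(0)=0$, and let $\Gamma^\mu[f]=\sum_S\gamma(|S|)\wt f(S)^2$.

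\begin{restated}{Theorem~\ref{thm:log}}
Every $f:\bits^n\to\bits$ satisfies $\bH^\mu[f^{\ge1}]\le136\cdot\Gamma^\mu[f]$ for every $\mu$.
\end{restated}

\begin{proof}
For $m\ge1$, Jensen's inequality and $\ln t\ge1-1/t$ give
\[ 2\,\E[\gamma(B_m)]=m\,\E[\ln(1+B_{m-1})]\le m\ln\frac{m+1}2=\gamma(m)-m\ln\frac{2m}{m+1}\le\gamma(m)-\frac{m-1}2 . \]
Let $G$ be as in Proposition~\ref{prop:key}. Since $\gamma$ is nondecreasing on the nonnegative integers, \eqref{eq:dominate} shows that $2\,\E\,\Gamma[G]\le\Gamma^\mu[f]-\frac12\Delta^\mu[f]$. Also $\bH[G]-5\,\Inf[G]\le\bH[G^{\ge1}]$, by \eqref{eq:empty}. Writing $X^\mu[f]=\bH^\mu[f^{\ge1}]-136\,\Gamma^\mu[f]$, we conclude from \eqref{eq:key} that
\begin{equation}\label{eq:excess}
X^\mu[f]\le2\,\E\,X[G].
\end{equation}

We first prove $X[f]\le0$ for the uniform distribution, by induction on $n$. For $n\le1$ we have $X[f]=0$. Let $n\ge2$. With some probability $q\le2^{-n}$, no variable of $f$ is fixed in forming $G$. In that case $G$ is $f$ with some inputs negated, and $X[G]=X[f]$. In all other cases $X[G]\le0$ by induction. So \eqref{eq:excess} gives $X[f]\le2q\,X[f]$, and $2q<1$ forces $X[f]\le0$.

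For general $\mu$, the right side of \eqref{eq:excess} is now known to be at most $0$.
\end{proof}

\appendix

\section{Fourier analysis on product spaces}\label{ap:fourier}

Everything in this appendix can be found in \cite[Chapters 8--10]{OD14}.

A function $g$ on a finite product probability space has a unique decomposition $g=\sum_{U\subseteq[n]}g_U$ in which $g_U$ depends only on the coordinates in $U$ and has mean zero in each of them. This is the \emph{Efron-Stein decomposition}, and its terms are orthogonal. Averaging over $x_j$ removes the terms with $j\in U$ and preserves the others.

On the $\mu$-biased cube, the products $\phi_U=\prod_{i\in U}(x_i-\mu_i)/\sigma_i$ form an orthonormal basis. We have $\wt g(U)=\E_\mu[g\phi_U]$ and $g_U=\wt g(U)\phi_U$. The influences are
\[ \Inf_i^\mu[g]=\sum_{U\ni i}\wt g(U)^2=\sigma_i^2\,\E_\mu[(D_ig)^2],\qquad\Inf^\mu[g]=\sum_i\Inf_i^\mu[g], \]
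and $\Var_\mu[g]=\sum_{U\ne\emptyset}\wt g(U)^2\le\Inf^\mu[g]$. A restriction has coefficients $\wt{g_z}(T)=\sum_{R\cap J=\emptyset}\wt g(T\cup R)\phi_R(z)$, which gives \eqref{eq:restrict}.

For real $g$ on the uniform cube we use Gross's logarithmic Sobolev inequality,
\begin{equation}\label{eq:lsi}
\psi(\E[g^2])\le\E\psi(g^2)+2\,\Inf[g],
\end{equation}
and the Bonami-Beckner hypercontractive inequality,
\begin{equation}\label{eq:hyper}
\sum_S\rho^{|S|}\,\wh g(S)^2\le\E\big[|g|^{1+\rho}\big]^{2/(1+\rho)}\qquad(0\le\rho\le1).
\end{equation}

\section{Omitted proof}\label{ap:omitted}

\begin{restated}{Lemma~\ref{lem:fix}}
Let $f:\bits^n\to\bits$ and $m_i=|\E_\mu[D_if]|$. For $J\subseteq[n]$ put $\Phi(J)=\E_z\,\bH^\mu[f_z^{\ge1}]$, where $z$ is a $\mu$-random assignment outside $J$. Then $\Phi([n])\le\Phi(J)+14\sum_{i\notin J}\sigma_i^2(1-m_i)$.
\end{restated}

\begin{proof}
It suffices to show that $\Phi(J\cup\{i\})-\Phi(J)\le14\,\sigma_i^2(1-m_i)$ for every $J$ and every $i\notin J$. Fix the coordinates outside $J\cup\{i\}$ and call the resulting function $g$. Let $g_\pm$ be its restrictions to $x_i=\pm1$, and let $p_\pm=\Pr[x_i=\pm1]$. We estimate
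\[ A=\bH^\mu[g^{\ge1}]-p_+\bH^\mu[g_+^{\ge1}]-p_-\bH^\mu[g_-^{\ge1}], \]
whose average over the fixed coordinates is $\Phi(J\cup\{i\})-\Phi(J)$.

For a nonempty $T\subseteq J$, write $u=\wt{g_+}(T)$, $v=\wt{g_-}(T)$, $a=p_+u+p_-v$ and $d=(u-v)/2$. Then $\wt g(T)=a$ and $\wt g(T\cup\{i\})=\sigma_id$, and
\begin{equation}\label{eq:mass}
a^2+\sigma_i^2d^2=p_+u^2+p_-v^2 .
\end{equation}
With $\tau=\prod_{j\in T}\sigma_j^2$, the sets $T$ and $T\cup\{i\}$ together contribute
\[ A_T=a^2\ln\frac\tau{a^2}+\sigma_i^2d^2\ln\frac\tau{d^2}-p_+u^2\ln\frac\tau{u^2}-p_-v^2\ln\frac\tau{v^2} \]
to $A$. Let $M=\max\{|u|,|v|\}$. If $M=0$ then $A_T=0$. Otherwise, \eqref{eq:mass} shows that $A_T$ does not depend on the value of $\tau>0$, so we may take $\tau=M^2$. Put $\theta(t)=\psi(t^2)+3t^2$. Using \eqref{eq:mass} once more,
\[ A_T/M^2=\theta(a/M)-p_+\theta(u/M)-p_-\theta(v/M)+\sigma_i^2\,\theta(d/M). \]
All four arguments lie in $[-1,1]$. The function $\theta$ is continuously differentiable, with $\theta''(t)=-2\ln t^2\ge0$ for $0<|t|\le1$. So it is convex on $[-1,1]$, and at most $\theta(\pm1)=3$ there. The first three terms therefore have a nonpositive sum, and $A_T\le3\sigma_i^2M^2\le3\sigma_i^2(u^2+v^2)$.

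The only remaining contribution to $A$ comes from the set $\{i\}$, and by \eqref{eq:kernel} it equals $\sigma_i^2\,\psi(\E_\mu[D_ig]^2)$. Summing over $T$ gives
\begin{equation}\label{eq:A}
A\le3\sigma_i^2\big(\Var_\mu[g_+]+\Var_\mu[g_-]\big)+\sigma_i^2\big(1-\E_\mu[D_ig]^2\big).
\end{equation}
Choose $s\in\bits$ with $s\,\E_\mu[D_if]=m_i$, and put
\[ \delta=1-s\,\E_\mu[D_ig]=\Pr[g_+\ne s]+\Pr[g_-\ne-s]. \]
Then $\Var_\mu[g_+]+\Var_\mu[g_-]\le\E_\mu[(g_+-s)^2]+\E_\mu[(g_-+s)^2]=4\delta$, and $1-\E_\mu[D_ig]^2\le2\delta$. By \eqref{eq:A}, $A\le14\,\sigma_i^2\delta$. The average of $\delta$ over the fixed coordinates is $1-m_i$, which completes the proof.
\end{proof}

\end{document}
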